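\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\text{d}}
\newcommand{\ee}{\text{e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Finite-size corrections to current fluctuations in boundary-driven diffusive systems with arbitrary transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^{-2}$ correction to the current generating function of an open diffusive system was obtained by Imparato, Lecomte and van Wijland for a constant diffusivity $D$ and a quadratic mobility $\sigma$. We obtain it for arbitrary $D$ and $\sigma$ within fluctuating hydrodynamics, and we characterize the systems for which it reduces to a single scaling function. We then prove the formula from the microscopic dynamics for gradient exclusion processes. The proof covers all reservoir densities and all values of the counting parameter when $D\sigma''\le D'\sigma'$, and a size-independent neighborhood of equilibrium otherwise.
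\end{abstract}
\maketitle

\section{Introduction}
A diffusive system of length $L$ placed between two reservoirs carries a fluctuating current. To leading order in $L$ its statistics depend only on the diffusivity $D(\rho)$ and the mobility $\sigma(\rho)$. The cumulant generating function is then $\mu(\lambda)/L$, where $\mu$ follows from the additivity principle of Bodineau and Derrida~\cite{BD}. Bertini {\it et al.}~\cite{BDGJL} justified this principle, within macroscopic fluctuation theory, under the condition $D\sigma''\le D'\sigma'$.

Much less is known at the next order. For the symmetric simple exclusion process (SSEP) the first cumulants are known at finite $L$~\cite{DDR}. On a ring the correction involves a universal function $\mathcal F$~\cite{ADLW}. Imparato, Lecomte and van Wijland~\cite{ILW} found the same function in open systems with constant $D$ and quadratic $\sigma$, through a change of fields that brings the Gaussian fluctuations to equilibrium form. They left the general case open, and it remained so in~\cite{LIW}, where the mapping was made exact for two lattice models. Later calculations concern the weakly asymmetric exclusion process~\cite{GV}, or particle-hole symmetric systems expanded around a flat profile~\cite{BKL,SNC}. We know of no formula for generic coefficients and a non-uniform profile, nor of a microscopic proof for an open system of this kind.

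Three questions therefore arise. (i) What replaces $\mathcal F$ for general $D$ and $\sigma$? (ii) Is the restriction of~\cite{ILW} necessary for a single scaling function to appear? (iii) Does the Gaussian calculation, which discards a divergent term, give the true correction of a lattice model?

The answer to (i) is a regularized determinant built from $D$ and from
\begin{equation}
W(\rho)=\Big(\frac{\sigma'}{2D}\Big)'=\frac{D\sigma''-D'\sigma'}{2D^2},
\end{equation}
both evaluated along the optimal profile. The answer to (ii) is yes, except when $W\equiv0$, in which case the correction vanishes. For (iii) we prove that it does for a class of exclusion processes in which $D$ can be any positive polynomial. The proof does not use integrability, and it includes the SSEP formula of~\cite{ILW}.

Section~\ref{s2} collects the properties of the optimal profile. Section~\ref{s3} presents the results and section~\ref{s4} lists what remains open. The microscopic theorem is proved in two appendices.

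\section{The optimal profile of an open system}\label{s2}
Let $Q(t)$ be the net number of particles that cross a given bond from left to right up to time $t$, and let
\begin{equation}
\psi_L(\lambda)=\lim_{t\to\infty}t^{-1}\ln\langle\ee^{\lambda Q(t)}\rangle .
\end{equation}
The variable $s$ of~\cite{ILW} is $-\lambda/(L+1)$. Primes denote derivatives in $\rho$ and the subscript $x$ denotes derivatives in space. We take $D$ and $\sigma$ smooth and positive, and we set
\[
u(\rho)=\int^\rho D,\qquad \chi=\frac{\sigma}{2D},\qquad \theta(\rho)=\int^\rho\frac1\chi .
\]
In the diffusive time $\tau=t/L^2$, fluctuating hydrodynamics gives a history the weight $\ee^{-L\mathcal S}$, with
\begin{equation}\label{action}
\mathcal S=\int\dd\tau\int_0^1\dd x\,\Big(p\,\p_\tau\rho+D\rho_xp_x-\frac\sigma2p_x^2\Big).
\end{equation}
The boundary conditions are $\rho(0)=\rho_0$, $\rho(1)=\rho_1$, $p(0)=0$ and $p(1)=\lambda$. A stationary saddle point satisfies
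\begin{equation}\label{saddle}
\sigma p_x-D\rho_x=j,\qquad Dp_{xx}+\tfrac12\sigma'p_x^2=0,
\end{equation}
with $j$ constant. We follow the branch that starts from the steady state at $\lambda=0$. The quantity $\mu=\frac\sigma2p_x^2-D\rho_xp_x$ does not depend on $x$, and it is the function $\mu(\lambda)$ of~\cite{BD}.

In terms of the time-reversed response field $q=\theta(\rho)-p$,
\begin{equation}\label{pq}
\rho_x=\chi(p_x+q_x),\qquad j=D\chi(p_x-q_x),\qquad\mu=-D\chi\,p_xq_x .
\end{equation}
Differentiating the second relation shows that $(\rho,q)$ also solves (\ref{saddle}), with current $-j$ and the same $\mu$. Further consequences of (\ref{saddle}) are
\begin{equation}\label{cons}
u_x^2=j^2-2\mu\sigma,\qquad u_{xx}=-\mu\frac{\sigma'}D,\qquad\Big(\frac1{p_x}\Big)_x=\frac{\sigma'}{2D}.
\end{equation}
The last one requires $\lambda\ne0$, in which case $p_x$ has no zero.

\section{Fluctuations for arbitrary $D$ and $\sigma$}\label{s3}
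\subsection{Reduction to a reversible field}
From now on all coefficients are evaluated on the optimal profile. Let $\phi$ and $\bar\phi$ be the deviations of $\rho$ and $p$. The quadratic part of (\ref{action}) is $\int\dd\tau\,(\int\bar\phi\,\p_\tau\phi\,\dd x-\mathcal M)$, where
\begin{equation}\label{M1}
\mathcal M=\int\dd x\,\Big(\phi B\bar\phi+\frac\sigma2\bar\phi_x^2+\frac\alpha2\phi^2\Big),\qquad B=D\p_x^2+\sigma'p_x\p_x,
\end{equation}
and $\alpha=D'p_{xx}+\frac12\sigma''p_x^2=DWp_x^2$. Define
\begin{equation}
A=-\sqrt D\,\p_x^2\sqrt D,\qquad r=\sqrt D\,p_x,\qquad\beta=DW\chi^2q_x^2 ,
\end{equation}
so that $\alpha=r^2W$ and $\beta=\mu^2W/r^2$. With Dirichlet conditions, $A$ is positive and self-adjoint on $L^2(0,1)$. Its eigenvalues $\epsilon_n$ grow like $n^2$, and matrix elements will refer to its eigenbasis.

Two identities hold for all $D$ and $\sigma$. First, for any $e$ vanishing at both ends,
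\begin{equation}\label{I1}
\int\Big(\chi eBe+\frac\sigma2e_x^2\Big)=\int j\frac{\sigma'}{2D}\,ee_x=-\frac12\int jW\rho_x\,e^2=\frac12\int(\beta-\chi^2\alpha)e^2 ,
\end{equation}
by two integrations by parts and (\ref{pq}). Second, (\ref{cons}) gives $p_xD\p_x^2\,p_x^{-1}=B+DWp_x\rho_x$, while (\ref{pq}) gives $DWp_x\rho_x=\chi\alpha-\mu W$. Hence
\begin{equation}\label{I2}
H:=-B-\chi\alpha=r\,(A-\mu W)\,r^{-1}.
\end{equation}
With $\zeta=\phi-\chi\bar\phi$, the first identity turns (\ref{M1}) into
\begin{equation}\label{M2}
\mathcal M=\int\dd x\,\Big(-\zeta H\bar\phi+\frac\alpha2\zeta^2+\frac\beta2\bar\phi^2\Big).
\end{equation}
Now put $\bar\phi=r\bar\varphi$ and $\zeta=(\varphi-\mu\bar\varphi)/r$, that is, $\phi=\varphi/r+\sqrt D\rho_x\bar\varphi$. For $D=1$ this is the change of fields of~\cite{ILW}. It preserves $\int\bar\phi\,\p_\tau\phi$ up to a total time derivative, and by (\ref{I2})
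\begin{equation}\label{M3}
\mathcal M=\int\dd x\,\Big(-\varphi A\bar\varphi+\mu\,\bar\varphi A\bar\varphi+\frac W2\varphi^2\Big).
\end{equation}

The first two terms describe a reversible Edwards-Wilkinson field with relaxation operator $A$ and temperature $\mu$ (for $\mu<0$ this reading is only algebraic). Its power spectrum is $2\mu R_\omega$, with $R_\omega=A(A^2+\omega^2)^{-1}$. The Gaussian integral per unit time is thus $-\frac1{2\pi}\int_0^\infty\Tr\ln(1-X_\omega)\,\dd\omega$, where
\[
X_\omega=2\mu\,R_\omega^{1/2}WR_\omega^{1/2}.
\]
The term linear in $X_\omega$ is the divergent contact term $\frac\mu2\Tr W$. Subtracting it, as in~\cite{ADLW,ILW}, gives the fluctuating hydrodynamics result
\begin{equation}\label{Phi}
\boxed{\ \psi_{\rm FH}=\frac{\mu}{L}+\frac{\Phi}{L^2},\qquad
\Phi(\lambda)=-\frac1{2\pi}\int_0^\infty\dd\omega\,\Tr\big[\ln(1-X_\omega)+X_\omega\big].\ }
\end{equation}
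At this stage the subtraction is a prescription. Section~\ref{micro} shows that it is the right one for a class of lattice models.

Formula (\ref{Phi}) is well defined whenever
\begin{equation}\label{stab}
A-2\mu W>0 .
\end{equation}
Indeed $R_\omega\le A^{-1}$, so $1-X_\omega$ is then bounded below by a positive constant, uniformly in $\omega$. The integrand is therefore at most $C\Tr R_\omega^2$ in modulus, and $\int_0^\infty\Tr R_\omega^2\,\dd\omega=\frac\pi4\sum\epsilon_n^{-1}$ is finite. Since $\ln(1-x)+x\le0$, we have $\Phi\ge0$, with equality only if $\mu W$ vanishes along the profile.

\subsection{When does a single scaling function suffice?}
For constant $D$ and quadratic $\sigma$, $W$ is constant and $\epsilon_n=Dn^2\pi^2$. Integrating over $\omega$ mode by mode returns the result of~\cite{ILW},
\begin{equation}\label{F}
\Phi=\frac D8\,\mathcal F\Big(\frac{\sigma''\mu}{2D^2}\Big),\qquad
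\mathcal F(v)=-4\sum_{n\ge1}\Big(n\pi\sqrt{n^2\pi^2-2v}-n^2\pi^2+v\Big)=\frac{v^2}3+\frac{v^3}{45}+\dots
\end{equation}
Here the reservoirs enter only through $\mu$. The same is trivially true when $W\equiv0$, as for zero-range processes. There is no other case.

\medskip\noindent{\bf Proposition.} {\it Let $\rho_0=\rho_1=\bar\rho$ range over an open interval. Suppose that, for small $\lambda$, $\Phi$ is the same function of $\mu$ for every $\bar\rho$. Then, on that interval, either $W\equiv0$, or $D$ is constant and $\sigma$ is quadratic.}

\medskip\noindent{\it Proof.} For any reservoir densities, the term of (\ref{Phi}) quadratic in $X_\omega$ is
\begin{equation}\label{Phi2}
\frac{\mu^2}2\sum_{n,m}\frac{W_{nm}^2}{\epsilon_n+\epsilon_m}.
\end{equation}
For equal densities, (\ref{cons}) gives $\rho(x)=\bar\rho+\mu\frac{\sigma'}{2D^2}x(1-x)+O(\mu^2)$, so $W$ is constant up to $O(\mu)$. Since $A^{-1}(x,x)=x(1-x)/D$, the term (\ref{Phi2}) equals $\frac{\mu^2}4\int x(1-x)\frac{W^2}D\,\dd x+O(\mu^4)$. The cubic term may be evaluated on the flat profile, and is read from (\ref{F}). Altogether, with coefficients taken at $\bar\rho$,
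\begin{equation}
\Phi=\frac{W^2}{24D}\,\mu^2+\Big[\frac{W^3}{360D^2}+\frac{\sigma'}{240D^2}\Big(\frac{W^2}D\Big)'\Big]\mu^3+O(\mu^4).
\end{equation}
The hypothesis forces $W^2/D$ to be constant, and then $W^3/D^2$ as well. Unless $W\equiv0$, both $W$ and $D$ are therefore constant. $\square$

\medskip
As a check on (\ref{Phi2}), take the SSEP, for which $W=-2$ and $\mu\simeq(\rho_0-\rho_1)\lambda$. We get $\p_\lambda^2\Phi(0)=(\rho_0-\rho_1)^2/3$, in agreement with the exact variance of~\cite{DDR}.

\subsection{A theorem for lattice gases}\label{micro}
Consider occupation variables $\eta_i\in\{0,1\}$ and let $\mathsf T$ be the lattice shift. Sites $i$ and $i+1$ exchange their contents at rate $\mathsf T^ic$. The function $c>0$ depends on finitely many variables, but not on $\eta_0$ and $\eta_1$, so Bernoulli measures are reversible. We assume the gradient condition
\begin{equation}\label{grad}
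c\,(\eta_0-\eta_1)=h-\mathsf Th
\end{equation}
for some local function $h$. Writing $\langle\cdot\rangle_\rho$ for Bernoulli averages, we have $u=\langle h\rangle_\rho$, $D=\langle c\rangle_\rho$ and $\sigma=2\rho(1-\rho)D$.

The system occupies the sites $1,\dots,L$. Let $\mathsf E$ denote the average over the other sites, taken independent, with density $\rho_0$ for $i\le0$ and $\rho_1$ for $i>L$. For $0\le i\le L$, a particle crosses the bond $(i,i+1)$ to the right or to the left at the respective rates
\begin{equation}
c_i^+=\ell_i^{-1}\,\mathsf E\big[(\mathsf T^ic)\,\eta_i(1-\eta_{i+1})\big],\qquad
c_i^-=\ell_i^{-1}\,\mathsf E\big[(\mathsf T^ic)\,\eta_{i+1}(1-\eta_i)\big].
\end{equation}
Here $\ell_0=a$ and $\ell_L=b$ are arbitrary positive constants, and $\ell_i=1$ otherwise. For $c=1$ this is the open SSEP, with the parameters $a$ and $b$ of~\cite{DDR,ILW}.

\medskip\noindent{\bf Theorem.} {\it Let $N=L+a+b-1$, and consider either of the following situations.

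(a) $W\le0$ on $[0,1]$, while $\rho_0,\rho_1\in(0,1)$ and $\lambda\in\mathbb R$ are arbitrary.

(b) $W$ is arbitrary, $\bar\rho\in(0,1)$, and $|\lambda|$, $|\rho_0-\bar\rho|$, $|\rho_1-\bar\rho|$ are at most a sufficiently small $\eps>0$, which does not depend on $L$.

Then the optimal profile exists, it satisfies (\ref{stab}), and, uniformly for bounded $\lambda$,}
\begin{equation}\label{thm}
\psi_L(\lambda)=\frac{\mu(\lambda)}N+\frac{\Phi(\lambda)}{N^2}+o(N^{-2}).
\end{equation}

\medskip
To this order, the rates thus enter only through $D$ and the effective length $N$. An example is $c=1+\frac\gamma2(\eta_{-1}+\eta_2)$, for which $D=1+\gamma\rho$ and $W=-3+(1+\gamma)/D^2$. It falls under (a) for $-\frac23\le\gamma\le2$, and only $\gamma=0$ belongs to the class treated in~\cite{ILW}. More generally, a polynomial that is positive on $[0,1]$ has positive Bernstein coefficients in a high enough degree. It is therefore the diffusivity of a superposition of Nahum's gradient models~\cite{Nahum}.

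\subsection{How can the profile become unstable?}
The linear stability of the stationary profile was studied in~\cite{SA}. The form (\ref{M3}) reduces it to a Sturm-Liouville problem. The equations of motion give $\p_\tau^2\varphi=A(A-2\mu W)\varphi$, and under (\ref{stab}) the operator $1-X_\omega$ is positive at every frequency. No mode with $\omega\ne0$ can therefore become soft before the static one.

Moreover, differentiating (\ref{cons}) shows that $y=u_x/\sqrt D$ solves the differential equation $(A-2\mu W)y=0$. By Sturm's comparison theorem, (\ref{stab}) holds whenever $\rho_x$ has no zero on $[0,1]$. By (\ref{cons}) this includes every profile with $\mu<0$. These statements are local and say nothing about first-order transitions.

\section{Outlook}\label{s4}
The mapping to equilibrium fluctuations extends to all $D$ and $\sigma$. Its reduction to a single scaling function does not, and (\ref{Phi}) takes the place of $\mathcal F$. Outside the hypotheses of the Theorem, (\ref{Phi}) has the same status as the result of~\cite{ILW}: it is a Gaussian calculation around a saddle that is assumed to dominate. Proofs for non-gradient models, or far from equilibrium when $W$ takes positive values, remain to be found. We have also not estimated the remainder in (\ref{thm}), nor shown that it can be differentiated in $\lambda$.

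\section*{Appendix A: the continuum problem}
\subsection*{1. Existence of the profile}
Regard $\sigma$ as a function of $u$, so that $\sigma_{uu}=2W/D$. Linearizing (\ref{saddle}) gives, for variations $(v,e)$ of $(u,p)$ that vanish at both ends,
\[
(v_x-\sigma e_x-\sigma_up_xv)_x=0,\qquad e_{xx}+\sigma_up_xe_x+\tfrac12\sigma_{uu}p_x^2v=0 .
\]
Multiply the first equation by $e$ and the second by $v$, integrate and subtract. The result is $\int(\sigma e_x^2-\frac12\sigma_{uu}p_x^2v^2)=0$. If $W\le0$ or $\lambda=0$, this forces $e=0$. Then $v_x-\sigma_up_xv$ is constant, and the boundary conditions give $v=0$.

The implicit function theorem thus continues the branch smoothly. This settles case (b), where $p_x$ and $q_x$ are $O(\eps)$ and (\ref{stab}) holds because $\mu$ is small.

In case (a) we also need a priori bounds. The function $p_x$ has constant sign and integral $\lambda$, and $(\ln|p_x|)_x=-\frac12\sigma_up_x$. Hence $|p_x|\le|\lambda|\ee^{C|\lambda|}$, and integrating (\ref{saddle}) bounds $j$. By (\ref{pq}), $\theta-2p=q-p$ is monotone, so it lies between its boundary values. As $\theta=\ln\frac\rho{1-\rho}$, the profile stays in a compact subset of $(0,1)$ for bounded $\lambda$. The branch therefore extends to all real $\lambda$. Condition (\ref{stab}) is obvious for $\mu\ge0$, and was proved in section~\ref{s3} for $\mu<0$.

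\subsection*{2. A Riccati equation}
Let $\mathcal K=H^1_0((0,1)^2)$, with the equivalent squared norm $\sum(\epsilon_n+\epsilon_m)K_{nm}^2$. We identify kernels with operators. Any bounded operator $Y$ satisfies
\begin{equation}\label{tail}
\sum_{\max(n,m)>J}\frac{Y_{nm}^2}{\epsilon_n+\epsilon_m}\le2\|Y\|^2\sum_{n>J}\frac1{\epsilon_n}\qquad(J\ge0).
\end{equation}
So bounded operators belong to the dual $\mathcal K^*$, and strong operator convergence of a sequence implies convergence in $\mathcal K^*$. For a multiplication operator the pairing with $K$ is $\int Y(x)K(x,x)\,\dd x$.

\medskip\noindent{\bf Lemma 1.} {\it In cases (a) and (b), $\Phi$ is continuous in $\lambda$, and there is a symmetric $K\in\mathcal K$ with}
\begin{equation}\label{ric}
HK+KH^{T}=\alpha+K\beta K,\qquad\frac12\int\beta(x)K(x,x)\,\dd x=\Phi,\qquad\|\sqrt\chi K\sqrt\chi\|<1 .
\end{equation}

\noindent{\it Proof.} We use Bogoliubov's diagonalization. First truncate $A$ and $W$ to the lowest $J$ modes. Put
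\[
\Omega=\big[A^{1/2}(A-2\mu W)A^{1/2}\big]^{1/2},\qquad\Gamma=A^{1/2}\Omega^{-1}A^{1/2}>0 .
\]
The representation $\Omega^{-1}=\frac2\pi\int_0^\infty(\omega^2+\Omega^2)^{-1}\dd\omega$ gives
\begin{equation}\label{Y}
\Gamma=1+\mu Y,\qquad Y=\frac4\pi\int_0^\infty R_\omega WR_\omega^{1/2}(1-X_\omega)^{-1}R_\omega^{1/2}\,\dd\omega .
\end{equation}
Let $\kappa=Y(1+\Gamma)^{-1}$. It is symmetric, and $\mu\kappa=(\Gamma-1)(\Gamma+1)^{-1}$ has norm less than $1$. The relation $\Gamma(A-2\mu W)\Gamma=A$ is equivalent to
\begin{equation}\label{ric0}
A\kappa+\kappa A=(1+\mu\kappa)W(1+\mu\kappa)
\end{equation}
for $\mu\ne0$, and (\ref{ric0}) extends to $\mu=0$ by continuity.

It follows that $A-\mu W(1+\mu\kappa)=(1+\mu\kappa)^{-1}A(1-\mu\kappa)$, whose trace is $\Tr A\Gamma^{-1}=\Tr\Omega$. Hence
\begin{equation}\label{tr}
\frac{\mu^2}2\Tr W\kappa=-\frac12\Tr(\Omega-A+\mu W).
\end{equation}
The right-hand side is the truncated version of (\ref{Phi}). To see this, use $\det(1-X_\omega)=\det(\omega^2+\Omega^2)/\det(\omega^2+A^2)$ together with $\int_0^\infty\ln\frac{\omega^2+y^2}{\omega^2+z^2}\,\dd\omega=\pi(y-z)$.

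Now let $J\to\infty$. The truncated $X_\omega$ is a compression of the full one, and it converges in Hilbert-Schmidt norm. By dominated convergence, (\ref{tr}) tends to $\Phi$, while $Y$ and $\kappa$ converge in operator norm. The same argument shows that $\Phi$ and the limit $\kappa$ are continuous in $\lambda$. By (\ref{ric0}) and (\ref{tail}), the truncated $\kappa$ are bounded in $\mathcal K$. Their limit therefore lies in $\mathcal K$, solves (\ref{ric0}), and satisfies $\frac{\mu^2}2\int W\kappa(x,x)\,\dd x=\Phi$. By (\ref{I2}), $K=r\kappa r$ has the first two properties in (\ref{ric}). At $\lambda=0$ they hold trivially, with $K=0$.

The compact symmetric operator $\sqrt\chi K\sqrt\chi$ is continuous in $\lambda$ and vanishes at $\lambda=0$. It remains to exclude the eigenvalues $\pm1$. Suppose $K\chi e=\pm e$, so that $e\in H^1_0$, and let $I=\int(\chi^2\alpha+\beta)e^2$. Testing the Riccati equation on $\chi e\otimes\chi e$ gives $\pm2\int\chi eHe=I$. On the other hand, (\ref{I1}) says that $2\int\chi eHe=\int\sigma e_x^2-I$.

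With the lower sign we get $\int\sigma e_x^2=0$. With the upper sign we get $\int\sigma e_x^2=2I$, where $I\le0$ in case (a) and $I\le C\eps^2\int e^2$ in case (b). In every case $e=0$. $\square$

\section*{Appendix B: proof of the Theorem}
We show that the principal eigenvector has a bounded Dirichlet form relative to a product measure, and then identify its limit. This strategy is borrowed from the Bogoliubov theory of mean-field bosons~\cite{LNSS}. The estimates of part~2 adapt the second-order Boltzmann-Gibbs principle~\cite{GJ}, the flow method of Jara and Menezes~\cite{JM}, and the comparison of Dirichlet forms in~\cite{GJMM}. Related tools were applied to large deviations of SSEP correlations in~\cite{BDa}. All constants below are uniform for bounded $\lambda$.

\subsection*{1. The tilted generator}
Set $x_0=0$ and $x_{i+1}=x_i+\ell_i/N$, so that $x_{L+1}=1$. Let $y_i=(x_i+x_{i+1})/2$ and $\delta_ie=e(x_{i+1})-e(x_i)$. The average $\langle\cdot\rangle$ and the norm $\|\cdot\|$ refer to the product measure $\nu$ with densities $\rho(x_i)$. We write
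\[
\bar\eta_i=\eta_i-\rho(x_i),\qquad\bar\eta_S=\prod_{i\in S}\bar\eta_i,\qquad\phi_N(e)=N^{-1/2}\sum_{i=1}^Le(x_i)\bar\eta_i .
\]
Let $\nabla_if$ be the increment of $f$ under the move at bond $i$, which is an exchange, or a flip if $i=0$ or $L$. Let $\p_if=f|_{\eta_i=1}-f|_{\eta_i=0}$. Define
\[
\mathbb L_p=N^2\sum_{i,\pm}c_i^\pm\ee^{\pm\delta_ip}\nabla_i,\qquad
U_p=N^2\sum_{i,\pm}c_i^\pm(\ee^{\pm\delta_ip}-1)-N\mu,\qquad
\mathcal D(f)=N^2\sum_i\|\nabla_if\|^2 .
\]

Integrated currents through different bonds differ by at most $L$, and $\sum_i\delta_ip=\lambda$. Hence
\[
E_L:=N^2\psi_L-N\mu
\]
is the Perron eigenvalue of $\mathbb L_p+U_p$. For a jump $\eta\to\eta'$ to the right across bond $i$ we have $\nu(\eta)c_i^+(\eta)\ee^{\delta_i\theta}=\nu(\eta')c_i^-(\eta')$. The adjoint of $\mathbb L_p+U_p$ is therefore $\mathbb L_q+U_q$. Writing $2f(\eta)f(\eta')=f(\eta)^2+f(\eta')^2-(\nabla_if)^2$, we obtain, with $c_0>0$,
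\begin{equation}\label{form}
\langle f(\mathbb L_p+U_p)f\rangle\le-c_0\mathcal D(f)+\tfrac12\langle(U_p+U_q)f^2\rangle .
\end{equation}

Let $s=c\,(\eta_0-\eta_1)^2$, $s_i=\mathsf E\mathsf T^is$ and $h_i=\mathsf E\mathsf T^ih$. Then
\begin{align}
U_p&=N^2\sum_i\ell_i^{-1}\big[(h_i-h_{i+1})\sinh\delta_ip+s_i(\cosh\delta_ip-1)\big]-N\mu,\label{U0}\\
\mathbb L_p\phi_N(e)&=N^{3/2}\sum_i\ell_i^{-1}\delta_ie\,\big[(h_i-h_{i+1})\cosh\delta_ip+s_i\sinh\delta_ip\big],\label{L0}
\end{align}
for smooth $e$ vanishing at both ends. We expand a local function as $g=\sum_S\hat g(S)\prod_{k\in S}(\eta_k-\rho)$, so that $\sum_S\hat g(S)z^{|S|}=\langle g\rangle_{\rho+z}$. The gradient condition has two consequences.

First, the current across a bond with both ends in a reservoir has zero $\mathsf E$-average. Thus $h_0=h_{-1}=\dots=u(\rho_0)$, and likewise $h_{L+1}=u(\rho_1)$. This holds for any reservoir densities, so $\hat h(\{k\})=0$ for $k\ne0$.

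Second, write $\hat c_k=\hat c(\{k\})$. The coefficients of the pairs $\{k,k+d\}$ in (\ref{grad}) sum to zero over $k$. This gives $\hat c_d-\hat c_{1-d}=\hat c_{d+1}-\hat c_{-d}$ for $d\ge1$. Both sides vanish for large $d$, so $\hat c_k=\hat c_{1-k}$.

A Taylor expansion in the densities now yields
\begin{equation}\label{means}
\langle h_i\rangle=u(\rho(x_i))+O(N^{-2}),\qquad\langle s_i\rangle=\sigma(\rho(y_i))+O(N^{-2}),
\end{equation}
except that the second error is $O(N^{-1})$ for a bounded number of bonds near the ends. Insert this into (\ref{U0}) and sum the errors on $\langle h_i\rangle$ by parts. Bond $i$ contributes $\ell_i\mu$, and the errors add up to $O(N^{-1})$. Since $\sum\ell_i=N$, we get $\langle U_p\rangle=O(N^{-1})$. In (\ref{L0}) the bracket has mean $\ell_ij/N+O(N^{-2})$, and $\sum\delta_ie=0$, so the mean of (\ref{L0}) is $O(N^{-1/2})$.

Summing the centered parts by parts gives, uniformly in $\eta$,
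\begin{align}
U_p&=\sum_i\sum_{|S|\ge2}v_S(x_i)\,\bar\eta_{S+i}+\mathcal R+O(N^{-1}),\label{U1}\\
\mathbb L_p\phi_N(e)&=\phi_N(Be)+N^{-1/2}\sum_i\sum_{|S|\ge2}\tilde v_S(x_i)\,\bar\eta_{S+i}+O(N^{-1/2}),\label{L1}
\end{align}
where $v_S=p_{xx}\hat h(S)+\frac12p_x^2\hat s(S)$ and $\tilde v_S=e_{xx}\hat h(S)+e_xp_x\hat s(S)$. Here $S$ runs over finitely many sets, and $i$ omits a bounded number of sites at each end.

The remainder $\mathcal R$ is a combination of nonconstant monomials $\bar\eta_S$ whose coefficients have a bounded absolute sum. It collects the boundary terms, the $O(N^{-1})$ corrections to the coefficients, and the linear terms. The latter have bulk coefficients $Dp_{xx}+\frac12\sigma'p_x^2+O(N^{-1})$, which is $O(N^{-1})$ by (\ref{saddle}).

Equation (\ref{saddle}) also gives
\begin{equation}\label{w}
\sum_{|S|\ge2}v_Sz^{|S|}=\frac{p_x^2}2\Big[\sigma(\rho+z)-\sigma(\rho)-\frac{\sigma'(\rho)}{D(\rho)}\big(u(\rho+z)-u(\rho)\big)\Big]=:p_x^2\,z^2\,w(\rho,z).
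\end{equation}
The function $w$ is a polynomial in $z$, with $p_x^2w(\rho,0)=\alpha/2$. In case (a), $\sigma$ is a concave function of $u$, so $w\le0$ whenever $\rho+z\in[0,1]$. Everything above also holds with $q$ in place of $p$.

\subsection*{2. Replacing local products by block averages}
Let $\|f\|_*^2=\|f\|^2+\mathcal D(f)$. For a function $X$, let $[X]=\sup_f|\langle Xf^2\rangle|/\|f\|_*^2$. By polarization, $|\langle Xfg\rangle|\le[X]\,\|f\|_*\|g\|_*$.

Site $i$ can be flipped by carrying its content to site $1$, flipping it there, and carrying it back. This takes fewer than $2L$ moves and uses each bond at most twice. Along the way $\nu$ changes by a bounded factor, because $\theta(\rho(x))$ is Lipschitz. The Cauchy-Schwarz inequality gives
\begin{equation}\label{path}
\|\p_if\|^2\le CN^{-1}\mathcal D(f),\qquad\sum_i\|\p_if\|^2\le C\mathcal D(f).
\end{equation}
For $i\in S$ we have $|\langle\bar\eta_Sf^2\rangle|\le C\|f\|\,\|\p_if\|$. Hence $[\mathcal R]\le CN^{-1/2}$.

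We use two standard facts about product Bernoulli measures with densities bounded away from $0$ and $1$~\cite{BLM}. The first is the logarithmic Sobolev inequality
\[
\operatorname{Ent}(f^2):=\langle f^2\ln(f^2/\|f\|^2)\rangle\le C\sum_i\|\p_if\|^2 .
\]
The second is the bounded differences inequality, which gives $\langle\ee^{Z^2/2\Sigma^2}\rangle\le2$ when $\langle Z\rangle=0$ and $\sum_i\|\p_iZ\|_\infty^2\le\Sigma^2$. If such a $Z$ depends only on the sites of a set $\Lambda$, the entropy inequality in those variables yields
\begin{equation}\label{conc}
\|Zf\|^2\le C\Sigma^2\Big(\|f\|^2+\sum_{i\in\Lambda}\|\p_if\|^2\Big).
\end{equation}

Cut $[0,1)$ into $M$ equal intervals, and let $\Lambda_1,\dots,\Lambda_M$ be the corresponding blocks of sites. Let $m(i)$ label the block of site $i$. Denote by $z_m^{(n)}$ the average of $\bar\eta_{S'}$ over all $n$-element subsets $S'$ of $\Lambda_m$, and put $z_m=z_m^{(1)}$. Then
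\begin{equation}\label{z}
z_m^{(n)}=z_m^n+O(M/N),\qquad\langle(z_m^{(n)})^4\rangle^{1/4}\le C(M/N)^{n/2}.
\end{equation}
The second bound holds because a product of four monomials has zero mean unless each of its sites occurs at least twice.

\medskip\noindent{\bf Lemma 2.} {\it Fix $S$ with $|S|=n\ge2$, and let $|v_i|\le1$. For $N/M$ large, the function $X=\sum_iv_i(\bar\eta_{S+i}-z^{(n)}_{m(i)})$ satisfies $[X]\le CM^{-1/2}$, with $C$ independent of $M$ and $N$.}

\medskip\noindent{\it Proof.} Given $S'\subset\Lambda_{m(i)}$, match the points of $S+i$ and $S'$ in increasing order. Move the points that must go right, starting from the rightmost. Then move those that must go left, starting from the leftmost. No two points ever meet.

A step across bond $k$ changes the monomial by $\pm(\bar\eta_k-\bar\eta_{k+1})\bar\eta_{S''}$. Here $S''\subset(S+i)\cup S'$ has $n-1\ge1$ elements and avoids $k$ and $k+1$. Averaging over $S'$ and summing over $i$,
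\[
X=\sum_{k=1}^{L-1}(\bar\eta_k-\bar\eta_{k+1})Z_k ,
\]
where $Z_k$ has zero mean and does not depend on $\eta_k$ or $\eta_{k+1}$.

Only $O(N/M)$ values of $i$ contribute to $Z_k$, and it depends on $O(N/M)$ sites. A given site lies in at most $n$ of the sets $S+i$, and in a fraction $O(M/N)$ of the sets $S'$. Hence $\|\p_lZ_k\|_\infty\le C$ for every $l$. By (\ref{conc}) and (\ref{path}), $\|Z_kf\|^2\le C(N/M)\|f\|_*^2$.

On functions of $(\eta_k,\eta_{k+1})$, the functional $F\mapsto\langle(\bar\eta_k-\bar\eta_{k+1})F\rangle$ vanishes on constants. It differs from $\chi\,[F(1,0)-F(0,1)]$ by a functional of norm $O(N^{-1})$. Applying this to $F=f^2$, with the other sites fixed, gives
\[
|\langle(\bar\eta_k-\bar\eta_{k+1})Z_kf^2\rangle|\le C\|Z_kf\|\,d_k,\qquad d_k=\|\nabla_kf\|+\frac{\|\p_kf\|+\|\p_{k+1}f\|}N .
\]
By (\ref{path}), $\sum_kd_k^2\le CN^{-2}\mathcal D(f)$. Summing over $k$ with the Cauchy-Schwarz inequality proves the claim. $\square$

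\medskip
Define $U_p^M=\sum_i\sum_{|S|\ge2}v_S(x_i)z^{(|S|)}_{m(i)}$. From (\ref{U1}) and Lemma 2,
\begin{equation}\label{repl}
[U_p-U_p^M]\le CM^{-1/2}.
\end{equation}

\subsection*{3. A bound on the eigenvector}
For $i\in\Lambda_m$, the number $\rho(x_i)+z_m$ lies within $C/M$ of $[0,1]$. By (\ref{w}) and (\ref{z}),
\[
U_p^M\le C(\eps_0+M^{-1})\sum_m|\Lambda_m|z_m^2+CM,
\]
with $\eps_0=0$ in case (a) and $\eps_0=\eps^2$ in case (b). By (\ref{conc}) and (\ref{path}),
\[
\sum_m|\Lambda_m|\,\|z_mf\|^2\le C\big(M\|f\|^2+\mathcal D(f)\big).
\]
The same bounds hold for $q$. Combine them with (\ref{form}) and (\ref{repl}), and fix $M$ large and $\eps$ small. We obtain, for all large $L$,
\begin{equation}\label{gard}
\langle f(\mathbb L_p+U_p)f\rangle\le-\tfrac12c_0\mathcal D(f)+C\|f\|^2 .
\end{equation}

In the rest of this part and in part~4, we consider any sequence $L\to\infty$, $\lambda_L\to\lambda$, along which $E_L(\lambda_L)$ has a finite limit $E$. Let $f_L>0$ be the Perron eigenvector of $\mathbb L_q+U_q$, normalized by $\langle f_L\rangle=1$.

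By (\ref{gard}), $\mathcal D(f_L)\le C\|f_L\|^2$, and so $\operatorname{Ent}(f_L^2)\le C\|f_L\|^2$. Jensen's inequality gives $\langle f\rangle\ge\|f\|\exp[-\operatorname{Ent}(f^2)/2\|f\|^2]$ for $f>0$. Therefore
\begin{equation}\label{bound}
\|f_L\|_*\le C .
\end{equation}

\subsection*{4. The limiting eigenvalue equation}
Let $\phi$ be the Gaussian white noise with covariance $\chi(x)\delta(x-y)$, and let $\mathbb E$ be its expectation. Let $\mathcal P$ be the set of polynomials in finitely many variables $\phi(e)$, with $e$ piecewise smooth and right-continuous. Let $\mathcal P_0$ be the subset for which each $e$ is smooth and vanishes at both ends. For $g\in\mathcal P$, let $g_N$ be the same polynomial in the $\phi_N(e)$.

Under $\nu$, all joint moments of the $\phi_N(e)$ converge to those of the $\phi(e)$. By (\ref{bound}) and a diagonal argument, there are a subsequence and a square-integrable $f$ such that
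\[
\langle f_Lg_N\rangle\to\mathbb E[fg]\qquad\text{for all }g\in\mathcal P .
\]
We have $\mathbb Ef=1$. Also $\mathbb E[fg^2]\ge0$ for all $g\in\mathcal P$, and $\mathcal P$ is dense in $L^4$, so $f\ge0$.

From now on $\bar\phi(x)$ denotes the annihilation operator $\delta/\delta\phi(x)$. Then $\zeta=\phi-\chi\bar\phi$ is the creation operator, with $[\bar\phi(x),\zeta(y)]=\delta(x-y)$. In products, $\bar\phi$ stands on the right. We fix $g\in\mathcal P_0$ and pass to the limit in
\begin{equation}\label{eig}
E_L\langle f_Lg_N\rangle=\langle f_L\mathbb L_pg_N\rangle+\langle f_LU_pg_N\rangle .
\end{equation}

\smallskip\noindent{\it The generator term.} A move changes each $\phi_N(e)$ by $O(N^{-3/2})$. So $\|g_N\|_*$ is bounded, and the same is true for the partial derivatives of the polynomial $g$. Expand $\mathbb L_pg_N$ by Taylor's formula. Terms of order three and higher are $O(N^{-3/2})$ in $L^2$. The second-order coefficients converge to $\frac12\int\sigma e_x\tilde e_x$, for each pair of test functions $e,\tilde e$, by the law of large numbers.

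The first-order coefficients are given by (\ref{L1}). Their nonlinear part contributes $O(N^{-1/2})$ to (\ref{eig}), by Lemma 2 with $M=1$, (\ref{z}) and (\ref{bound}). Thus
\begin{equation}\label{G}
\langle f_L\mathbb L_pg_N\rangle\to\mathbb E[f\,\mathcal G_pg],\qquad\mathcal G_p=\int\dd x\,\Big(\phi B\bar\phi+\frac\sigma2\bar\phi_x^2\Big).
\end{equation}

\smallskip\noindent{\it Regularity of $f$.} The derivation of (\ref{G}) used only the first equation in (\ref{saddle}). It therefore applies with $\theta/2$ in place of $p$, for which $j=0$. The operator $\mathbb L_{\theta/2}$ is symmetric, and its Dirichlet form is at most $C\mathcal D$. The Cauchy-Schwarz inequality and (\ref{bound}) give, in the limit,
\[
|\mathbb E[f\,\mathcal G_{\theta/2}g]|^2\le C\,\mathbb E[-g\,\mathcal G_{\theta/2}g].
\]
The Ornstein-Uhlenbeck operator $\mathcal G_{\theta/2}$ is diagonalized by Hermite polynomials in the Dirichlet eigenmodes of $\chi^{-1}\p_x\frac\sigma2\p_x$. These polynomials belong to $\mathcal P_0$. Hence $f$ lies in the form domain $\mathcal H$ of $\mathcal G_{\theta/2}$, and $\mathcal P_0$ is dense in $\mathcal H$.

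In terms of the Wiener chaos kernels $g^{(n)}\in H^1_0((0,1)^n)$, the squared norm of $\mathcal H$ is equivalent to
\[
|g^{(0)}|^2+\sum_{n\ge1}n\,n!\,\|\p_{x_1}g^{(n)}\|^2 ,
\]
where the $L^2$ norms carry the weight $\chi$ in each variable. The term $\int\zeta H\bar\phi$ is a bounded bilinear form on $\mathcal H$, because $H$ maps $H^1_0$ to $H^{-1}$. For $Y\in\mathcal K^*$, the pair creation term obeys
\[
|\mathbb E[f\,(\zeta Y\zeta)\,g]|\le C\|Y\|_{\mathcal K^*}\sum_n(n+2)!\,\|\p_{x_1}f^{(n+2)}\|\,\|g^{(n)}\|\le C\|Y\|_{\mathcal K^*}\|f\|_{\mathcal H}\|g\|_{\mathcal H},
\]
and pair annihilation is bounded by duality. So (\ref{M2}), read as a normal-ordered operator, defines a bounded bilinear form on $\mathcal H$. We write it $\mathbb E[f\mathcal Mg]$.

\smallskip\noindent{\it The potential term.} At fixed $M$, the terms of $U_p^M$ with $|S|\ge3$ tend to zero in $L^4$, by (\ref{z}). For $|S|=2$ we use $\sum_{|S|=2}v_S=\alpha/2$ and
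\[
z_m^{(2)}=\frac{(\sum_{i\in\Lambda_m}\bar\eta_i)^2-\sum_{i\in\Lambda_m}\bar\eta_i^2}{|\Lambda_m|(|\Lambda_m|-1)} .
\]
The second sum in the numerator produces Wick ordering, which is the microscopic origin of the subtraction in (\ref{Phi}). If $\Pi_M$ is the projection onto functions constant on the $M$ intervals, then
\[
\langle f_LU_p^Mg_N\rangle\to\tfrac12\,\mathbb E\big[f\,{:}\phi\,\Pi_M\alpha\Pi_M\,\phi{:}\,g\big].
\]
As $M\to\infty$, $\Pi_M\alpha\Pi_M$ tends to $\alpha$ strongly, and hence in $\mathcal K^*$. The error made in replacing $U_p$ by $U_p^M$ tends to zero, by (\ref{repl}) and (\ref{bound}).

The limit of the right-hand side of (\ref{eig}) is therefore given by $\mathcal G_p+\frac12\int\alpha\,{:}\phi^2{:}$. Substituting $\phi=\zeta+\chi\bar\phi$ and using (\ref{I1}) turns this into (\ref{M2}), already in normal order. By density,
\begin{equation}\label{lim}
\mathbb E[f\mathcal Mg]=E\,\mathbb E[fg]\qquad\text{for all }g\in\mathcal H .
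\end{equation}

\smallskip\noindent{\it The value of $E$.} Take $K$ from Lemma 1, and let $G=\exp(\frac12\zeta K\zeta)\,1$. Let $k_n$ be the eigenvalues of $\sqrt\chi K\sqrt\chi$, and $\xi_n$ the corresponding standard Gaussian coordinates of $\phi$. Then
\[
G=\prod_n(1+k_n)^{-1/2}\exp\frac{k_n\xi_n^2}{2(1+k_n)},\qquad\mathbb EG^2=\prod_n(1-k_n^2)^{-1/2}.
\]
Since $\sum k_n^2<\infty$ and $\sup|k_n|<1$, $G$ is square integrable and almost surely positive. This remains true if $K$ is multiplied by a number slightly larger than $1$, so the chaos components of $G$ decay geometrically. Together with $\bar\phi(x)G=(K\zeta)(x)G$ and $K\in\mathcal K$, this shows that $G\in\mathcal H$.

The same relation and (\ref{ric}) give, in each chaos,
\[
\mathcal MG=\tfrac12\,\zeta\big(\alpha+K\beta K-HK-KH^T\big)\zeta\;G+\tfrac12\Big(\int\beta(x)K(x,x)\,\dd x\Big)G=\Phi\,G .
\]
Taking $g=G$ in (\ref{lim}) yields $(E-\Phi)\,\mathbb E[fG]=0$. As $f\ge0$, $\mathbb Ef=1$ and $G>0$, we conclude that $E=\Phi(\lambda)$.

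\subsection*{5. End of the proof}
The function $E_L-\Phi$ is continuous in $\lambda$ and vanishes at $\lambda=0$. Suppose it does not tend to zero uniformly on some admissible interval $[-\lambda_*,\lambda_*]$. By the intermediate value theorem, there are $\Delta>0$ and points $\lambda_L$ in this interval such that $|E_L(\lambda_L)-\Phi(\lambda_L)|=\Delta$ for infinitely many $L$. Along a subsequence, $\lambda_L\to\lambda$ and $E_L(\lambda_L)\to\Phi(\lambda)\pm\Delta$. This contradicts part~4, and (\ref{thm}) follows. $\square$

\end{document}
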